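\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\E[\texttt{OPT}]}
\newcommand{\del}{\E[\texttt{DEL}]}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Delegating Pandora's Box under Every Downward-Closed Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal who delegates a costly search must induce the agent both to find a good solution and to stop looking. We study this problem for the generalized Pandora's box problem in the free-agent model of Bechtel, Dughmi, and Patel, where the principal pays the probing costs at a discount. Known constant delegation gaps in this model rely on threshold rules and online contention resolution, which cannot handle general downward-closed constraints. We show that there is a universal constant delegation gap for every downward-closed constraint, with discount factor $0.99$. The mechanism is a menu of lotteries, each over at most two nonempty solutions, and the agent's preferences over solutions may be arbitrary. Both the second solution and a substantial discount are necessary. Mechanisms that accept or reject a single proposal, even at random, have no constant gap for any discount factor below $1$. General lottery mechanisms have no constant gap for any discount factor below $1/2$.
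\end{abstract}

\section{Introduction}

We ask whether the structure of a feasibility constraint limits the delegation of costly search. As a running example, suppose that a firm (the \emph{principal}) asks an agency (the \emph{agent}) to assemble a team. Interviewing (\emph{probing}) a candidate (an \emph{element}) reveals the candidate's value to each party, and only certain teams are feasible. The firm covers the interview expenses. It cannot supervise the interviews or pay for performance, but it can commit to a rule for approving proposals. The \emph{delegation gap} is the fraction of its optimal non-delegated utility that it can secure in this way.

Kleinberg and Kleinberg \cite{KK} connected this question to prophet inequalities, and Bechtel and Dughmi \cite{BD} extended the connection to combinatorial constraints. Bechtel, Dughmi, and Patel \cite{BDP} combined such constraints with probing costs. They showed that no constant gap is possible when both parties bear the costs, and introduced the \emph{free-agent model}, in which the principal alone pays. There they obtain an $\alpha$ fraction of the optimum, with costs discounted by $\delta=1-\alpha$, whenever the constraint has an $\alpha$-selectable greedy online contention resolution scheme \cite{FSZ}. This covers matroids ($\delta=0.75$), matchings ($\delta\approx0.82$), and knapsacks ($\delta\approx0.91$). Their first two open questions ask whether lotteries give the principal more power, and whether other downward-closed constraints can be handled.

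General downward-closed constraints admit no constant-factor prophet inequality \cite{BIK,Rub}, so the reduction of \cite{BDP} cannot reach them. When search costs nothing, Banihashem, Hajiaghayi, Krysta, and Shin \cite{BHKS} showed that delegation nevertheless has a constant gap. Costs add a different obstacle. A free agent keeps probing as long as there is \emph{any} chance of a better acceptable proposal, and the principal pays for this entire search.

\subsection*{Our Model and Results}

We work in the free-agent model with discounts and use the lottery mechanisms defined in \cite{BD,BDP}. Our main result, Theorem~\ref{thm:main}, is that there is an absolute constant $\alpha>0$ such that \emph{every} instance, with \emph{any} downward-closed constraint, has a mechanism that obtains an $\alpha$ fraction of the non-delegated optimum with discount factor $0.99$. Each lottery on the menu involves at most two nonempty solutions. The theorem continues to hold when the agent's utility is an arbitrary nonnegative function of the accepted solution.

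We complement this with two impossibilities. A \emph{binary} lottery mechanism accepts the proposed solution with some probability and otherwise accepts nothing. Proposition~\ref{prop:binary} shows that such mechanisms, which include all deterministic ones, have no constant gap for any $\delta<1$. Proposition~\ref{prop:half} shows that for $\delta<1/2$ no lottery mechanism has a constant gap. The free-agent impossibilities of \cite{BDP} apply to $\delta=0$ and to binary lotteries. Together, our results answer both questions above for the free-agent model: all downward-closed constraints can be delegated, and lotteries improve the worst-case gap by an unbounded factor.

Our mechanism uses one solution to serve the principal and a second to compensate the agent. The agent's payoff then depends only on the highest ``level'' of an available solution in a designated family. The main work is to choose this family so that the highest level can be determined \emph{without error} at an expected cost comparable to the principal's value. The agent insists on an exact answer even in very unlikely realizations, and the cost of probing everything is unbounded relative to the optimum. We construct a family for which spending $e^{0.6D}$ settles the answer except with probability $e^{-0.9D}$, simultaneously for all large $D$.

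The theorem is an existence result, and our value of $\alpha$ is extremely small. The mechanism uses the distribution of the agent's values and relies on the model's assumption that ties are broken in the principal's favor. For the constraints treated in \cite{BDP}, the mechanisms given there are simpler and have much better constants.

\subsection*{Additional Discussion of Related Work}

The search problem is Singla's generalization \cite{Singla} of Weitzman's problem \cite{Weitzman}. For delegation without probing costs, Abdi, Banihashem, Hajiaghayi, and Mittal recently obtained the factor $1/2$ for matroids \cite{ABHM1} and $29/70$ for downward-closed constraints \cite{ABHM2}. One cannot transfer these results by restricting the agent to a fixed affordable set of elements, because the adaptivity gap for downward-closed constraints is unbounded \cite{GNS,RS}.

Randomizing between projects so that an agent loses nothing by revealing the principal's favorite appears in the work of Guo and Shmaya \cite{GS}, where there is no search. Lemma~\ref{lem:steer} is an adaptive form of Marton's coupling argument \cite{Marton}, and is related to computational concentration of measure \cite{EMM}. Lemma~\ref{lem:restart} is inspired by reverse hypercontractivity \cite{MOS}. Proposition~\ref{prop:half} uses a tree constraint of the kind that exhibits adaptivity gaps \cite{GNS}, together with the influence argument of O'Donnell and Servedio \cite{OS}. We prove the versions that we need.

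\section{Preliminaries}

\subsection{Pandora's Box}

An instance has a finite set $E$ of elements and a downward-closed family $\mathcal I\subseteq2^E$. Element $i$ has a cost $c_i\ge0$ and a pair $(X_i,Y_i)$ of nonnegative values for the principal and the agent. The pairs are independent across elements. We assume finite supports, and none of our constants depends on their sizes.

An \emph{outcome} of $i$ is a triple $o=(i,x,y)$ of positive probability $p(o)$, and we write $X(o)=x$ and $Y(o)=y$. Values of sets of outcomes are sums. A \emph{realization} $\omega$ consists of one outcome $\omega_i$ for each element. Its law is the product distribution $P=\prod_iP_i$, and we write $p(G)=\Pr[G\subseteq\omega]$. A \emph{solution} is a set of outcomes whose elements are distinct and form a member of $\mathcal I$.

A \emph{policy} probes elements adaptively and may return a solution consisting of observed outcomes. The non-delegated optimum $\opt$ is the largest possible expected value of the returned solution minus the probing cost. A policy can always \emph{simulate} a probe for free by drawing an outcome from $P_i$, although it cannot return that outcome. Hence we may delete every element with $\{i\}\notin\mathcal I$ or $\E X_i\le c_i$ without changing $\opt$.

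\subsection{Relative Entropy}

We use four standard facts about relative entropy, with natural logarithms.
\begin{enumerate}
\item[(K1)] If $Q$ is supported on an event $F$, then $\KL(Q\|P)\ge\ln(1/P(F))$, with equality for $Q=P(\cdot\mid F)$.
\item[(K2)] For any distributions $\mu,\nu$, we have $\sum_o(\sqrt{\mu(o)}-\sqrt{\nu(o)})^2\le\KL(\mu\|\nu)$.
\item[(K3)] Let $P$ be a product distribution. Run a policy with independent coins on $\omega\sim Q$. If it probes $i_t$ at step $t$, and $\mu_t$ is the law of $\omega_{i_t}$ given the past, then $\E\sum_t\KL(\mu_t\|P_{i_t})\le\KL(Q\|P)$.
\item[(K4)] If $P$ is a product distribution and the random set $M$ contains each coordinate with probability $\eps$, then the marginals on $M$ satisfy $\E_M\KL(Q_M\|P_M)\le\eps\KL(Q\|P)$.
\end{enumerate}
Fact (K3) is the chain rule combined with data processing. Fact (K4) is a form of Shearer's inequality. It holds because, by convexity, the term of coordinate $i$ in the chain rule for $Q_M$ is at most its term in the chain rule for $Q$.

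\section{Delegation Model}

Following \cite[Appendix A]{BDP}, a \emph{lottery mechanism} is a menu of distributions over solutions, which we take to be finite. After seeing the menu, the agent probes adaptively and names one lottery. The principal draws a solution from it. That solution is accepted if the agent has observed all of its outcomes, and otherwise nothing is accepted. A mechanism is \emph{binary} if every lottery has at most one nonempty solution in its support.

In the \emph{free-agent model} with \emph{discount factor} $\delta$, an accepted solution $S$ gives the agent $Y(S)$. The principal receives $X(S)$ and pays $(1-\delta)c_i$ for every probed element $i$, whether or not anything is accepted. The agent maximizes their expected utility and, among optimal strategies, follows one that is best for the principal. We write $\del$ for the principal's expected utility.

The agent can probe everything at no cost to themselves. Therefore a strategy is optimal for the agent exactly when, in every realization, it attains the best payoff available under full information. To bound $\del$ from below, it suffices to analyze one such strategy. To bound it from above, we may assume that the agent's strategy is deterministic.

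\subsection{Delegation Gap}

\begin{definition}[\cite{BDP}]
A mechanism is an \emph{$(\alpha,\delta)$-factor strategy} if $\del\ge\alpha\cdot\opt$, where $\del$ is computed with discount factor $\delta$ and $\opt$ with the original costs.
\end{definition}

For a fixed $\delta$, the \emph{delegation gap} of a family of instances is the supremum of those $\alpha$ for which every instance in the family has an $(\alpha,\delta)$-factor strategy.

\section{Free-Agent Delegation with Lotteries}

This section proves our main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ such that every instance of the free-agent model with a downward-closed constraint has an $(\alpha,0.99)$-factor lottery mechanism. Each of its lotteries has at most two nonempty solutions in its support.
\end{theorem}

The proof uses nothing about the function $Y$ on solutions except that $Y\ge0$ and $Y(\emptyset)=0$. We first describe the mechanism and reduce to a policy with bounded cost and value. We then build the menu from that policy and show that the agent can optimize over it cheaply.

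\subsection{Claims and the Mechanism}\label{sec:mechanism}

The mechanism is specified by a finite family of \emph{claims}. A claim is a pair $(A,\ell)$, where $A$ is a solution and the \emph{level} $\ell$ satisfies $0\le\ell\le Y(A)$. The family always includes $(\emptyset,0)$. We call a solution $B$ \emph{tight} if $(B,Y(B))$ is a claim, and we put
\[
L(\omega)=\max\{\ell:(A,\ell)\text{ is a claim and }A\subseteq\omega\}.
\]
For every claim $(A,\ell)$ and every tight $B$ with $Y(B)\le\ell$, the menu contains the lottery that draws
\[
B\text{ with probability }\frac12,\qquad
A\text{ with probability }\frac{\ell-Y(B)}{2Y(A)},\qquad
\emptyset\text{ otherwise},
\]
where $0/0=0$. We say that a policy \emph{certifies} once it has observed the solution of some claim $(A,\ell)$ and its observations imply $L(\omega)=\ell$.

\begin{lemma}\label{lem:mechanism}
Suppose that a policy with expected cost $C$ always certifies and returns an observed tight solution $B$. Then $\del\ge\frac12\E X(B)-(1-\delta)C$.
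\end{lemma}
\begin{proof}
Consider any lottery on the menu, with parameters $A',\ell',B'$. If $A'\subseteq\omega$, it pays the agent at most $\ell'/2\le L(\omega)/2$. Otherwise it pays at most $\frac12Y(B')\one[B'\subseteq\omega]\le L(\omega)/2$, since $B'$ is tight.

The given policy observes a claim $(A,L(\omega))$ and a tight $B$, which necessarily has $Y(B)\le L(\omega)$. Naming the corresponding lottery pays exactly $L(\omega)/2$. This strategy is therefore optimal for the agent, and it gives the principal at least the stated utility.
\end{proof}

\subsection{Reduction to a Bounded Policy}

Large values and large costs can be handled by accepting single outcomes. In their absence, a suitable piece of the optimal policy has bounded cost and value.

\begin{lemma}\label{lem:reduce}
Let $0<\theta\le1/100$. Either there is a deterministic $(\theta/100,0.99)$-factor strategy, or we can rescale the principal's values and the costs by a common factor so that $\opt\le10$, all $c_i\le\theta$, and some deterministic policy $\pi$ has the following properties. It always pays at most $1$. Its output $S$ always satisfies $X(S)\le1$ and $X(o)\le\theta$ for all $o\in S$. Finally, $\E X(S)\ge0.3$.
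\end{lemma}
\begin{proof}
Assume $\opt>0$ and fix an optimal deterministic policy. Scale so that its output has expected value $10$. Then its expected cost and $\opt$ are both at most $10$. If some $c_i>\theta$, accepting exactly the single outcomes of $i$ gives $\del\ge\E X_i-c_i/100\ge0.99\theta$. So assume that all $c_i\le\theta$.

Call an outcome \emph{large} if $X(o)>\theta$, and let $h_i=\E[X_i\one[X_i>\theta]]$. Suppose that large outcomes contribute at least $5$ to the expected value. Elements with $h_i<c_i/4$ account for at most $2.5$ of this, so the other elements have $\sum h_i\ge2.5$. Among them, choose a set $J$ that is either a single element with $h_i\ge\theta/4$ or has $\theta/4\le h(J)\le\theta/2$. Accept exactly the single large outcomes of $J$. It is optimal for the agent to probe all of $J$ and propose their favorite large outcome. Given any large outcome in $J$, there is another with probability at most $1/2$. Hence $\del\ge h(J)/2-4h(J)/100\ge\theta/10$.

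Otherwise, the outcomes that are not large contribute at least $5$. Cut each run of the optimal policy into consecutive segments. The \emph{value} of a segment is the best value of a solution made of non-large outcomes observed in it, and a segment ends as soon as its cost or value reaches $1$. Both are then at most $1+\theta$. By downward closure, the expected total value $V$ of the segments is at least $5$. The expected number of segments is at most $1+10+V\le3.2V$. Thus there is a starting history from which the next segment has expected value at least $1/3.2$. By independence, this segment can be run as a policy on its own. Dividing values and costs by $1+\theta$ completes the proof.
\end{proof}

From now on we fix such a policy $\pi$ and set
\[
\eps=\frac1{100},\qquad\eta=10^{-6},\qquad\xi_j=\eta2^{-j}\quad(j\ge0).
\]
The absolute constant $\theta\le10^{-10}$ will be chosen last. No other constant depends on it.

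\subsection{Constructing the Claims}\label{sec:claims}

\paragraph{Noisy runs.}
A \emph{record} is a pair $R=(\omega',M)$ consisting of a realization and a set of elements. In a random record, $\omega'\sim P$, and $M$ independently contains each element with probability $\eps$. We write $O=\{\omega'_i:i\in M\}$ and let $S$ be the output of $\pi$ on $\omega'$.

A \emph{noisy run} on the true realization $\omega$ draws $M$ and runs $\pi$, making the probes in $M$ and simulating the others. This produces a random record in which $\omega'$ agrees with $\omega$ on $M$ and is independent of $\omega$ elsewhere. The run observes $S\cap O$. Its cost $c(R)$ has mean at most $\eps$ and variance at most $\eps\theta$, given $\omega'$. Call $R$ \emph{cheap} if $c(R)\le1.1\eps$. By Chebyshev's inequality, a random record is cheap except with probability $10^4\theta\le\eta$.

Let $\lambda(o)=\Pr[o\in S\mid o\in\omega']$. An outcome $o\in S\cap O$ is \emph{typical} if $\Pr[o\in S\mid O]\le e^{50}\sqrt{\lambda(o)}$. The next lemma says that knowing $O$ rarely makes an unlikely choice predictable.

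\begin{lemma}\label{lem:typical}
Given that $o\in S\cap O$, the outcome $o$ is typical with probability at least $0.98$.
\end{lemma}
\begin{proof}
Condition on $o\in O$, and let $Q$ be the law of the other coordinates of $\omega'$ given $o\in S$. Its relative entropy with respect to their prior is $\ln(1/\lambda(o))$. The ratio $\rho=\Pr[o\in S\mid O]/\lambda(o)$ is the likelihood ratio of the marginals on $M$. By (K4), $\E[\ln\rho\mid o\in S\cap O]\le\eps\ln(1/\lambda(o))$. The negative part of $\ln\rho$ has conditional expectation at most $1$, because $t\ln(1/t)\le1$. By Markov's inequality, $o$ fails to be typical with probability at most
\[
\frac{\eps\ln(1/\lambda(o))+1}{\frac12\ln(1/\lambda(o))+50}=0.02.\qedhere
\]
\end{proof}

\paragraph{Scales.}
Let $w(o)=\lambda(o)X(o)\le1$, and note that
\begin{equation}\label{eq:mass}
\sum_op(o)w(o)=\E X(S)\le1.
\end{equation}
Put $d_0=1$ and $d_{j+1}=e^{d_j}$. An outcome has \emph{scale} $j$ if $d_{j+1}^{-10}<w(o)\le d_j^{-10}$. It is then \emph{heavy} if $X(o)\ge1/d_j$ and \emph{light} otherwise. This distinction and the residue of $j$ modulo $3$ divide the outcomes with $w(o)>0$ into six classes. Fix a class that contributes at least $0.05$ to $\E X(S)$. Let $\Gamma_j$ be its outcomes of scale $j$, and define $\Gamma_{<j}$ and $\Gamma_{\ge j}$ by taking unions.

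Let $\tau=\tau(R)$ be the set of typical outcomes of $S\cap O$ in this class. Lemma~\ref{lem:typical} gives
\begin{equation}\label{eq:value}
\E X(\tau)\ge0.049\eps.
\end{equation}
Since $X(o)\sqrt{\lambda(o)}\le\sqrt{w(o)}$, we also have
\begin{equation}\label{eq:spread}
X(o)\Pr[o\in\tau\mid O]\le e^{50}d_j^{-5}\qquad\text{for every $O$ and every }o\in\Gamma_j.
\end{equation}

\paragraph{Levels and claims.}
A set $A\subseteq\tau(R)$ is \emph{admissible} for $R$ if
\[
\sum_{j\ge0}\Bigl(X\bigl((\tau(R)\setminus A)\cap\Gamma_j\bigr)-\xi_j\Bigr)_+\le\eta.
\]
Thus $A$ may omit value $\xi_j$ at each scale and a further $\eta$ overall, so $X(A)\ge X(\tau(R))-3\eta$. The \emph{level} of $R$ is the minimum of $Y(A)$ over its admissible sets. For each such $A$, we call $A\cap\Gamma_{<j}$ a \emph{$j$-prefix} of $R$. Define
\[
H_j=\sum_Gp(G),\qquad\beta_j=\xi_j/H_j,
\]
where $G$ ranges over the distinct $j$-prefixes of all records. The empty set is such a prefix, so $H_j\ge1$, and $H_0=1$.

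\begin{definition}
A nonempty set of cheap records is \emph{rich} if, for every $j$ and every $j$-prefix $G$ of one of its members, the members having $j$-prefix $G$ have total probability at least $\beta_jp(G)$. A \emph{proper claim} is a pair $(A,\ell)$ such that $A$ is admissible for a member of a rich set and $\ell$ is the lowest level of a member of that set.
\end{definition}

Our claims are the proper claims together with $(\emptyset,0)$. They satisfy $\ell\le Y(A)$ by the definition of levels. We first check that valuable tight solutions are easy to find.

\begin{lemma}\label{lem:tight}
One noisy run observes a tight solution $B$ with $\E X(B)\ge0.048\eps$.
\end{lemma}
\begin{proof}
Call a record \emph{good} if it has the lowest level in some rich set containing it. Start with all cheap records that are not good. While some pair $(j,G)$ violates the condition for richness, delete all remaining records with $j$-prefix $G$. Each pair is used at most once, so the deleted records have probability at most $\sum_j\beta_jH_j=2\eta$. No record survives, since the survivors would form a rich set whose lowest member is good. Hence a random record is good except with probability $3\eta$.

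If $R$ is good, an admissible set minimizing $Y$ is tight, and the run has observed it. By \eqref{eq:value} and $X(\tau)\le1$, the best observed tight solution has expected value at least $0.049\eps-6\eta\ge0.048\eps$.
\end{proof}

\subsection{Two Ways to Reproduce a Record}\label{sec:reproduce}

To certify, we must find a claim of a prescribed level even after many attempts have failed. We give two ways of doing so. Both are stated in the following general setting.

We have a product distribution $P$, a deterministic policy $\pi$ that always pays at most $1$, and a set $\mathcal E$ of records with probability at least $\beta$. Each record $R$ specifies a set $\sigma(R)\subseteq O$ of outcomes that $\pi$ observes on $\omega'$. Outcomes have weights $u(o)\ge0$. A policy \emph{succeeds} if, for some $R\in\mathcal E$, the outcomes of $\sigma(R)$ that it has not observed have total weight at most $1$. Finally, $F$ is any set of realizations with $P(F)\ge e^{-D}$.

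When the weights are small, we can steer a run of $\pi$ into $\mathcal E$.

\begin{lemma}\label{lem:steer}
Suppose that $\sum_{o\in\sigma(R)}u(o)^2\le\kappa$ for all $R$. Then some policy always pays at most $\max_{R\in\mathcal E}c(R)$ and, given $\omega\in F$, fails with probability at most $\sqrt{8\kappa(D+\ln(1/\beta))}$.
\end{lemma}
\begin{proof}
Draw $M$ from its law given $\mathcal E$, and run $\pi$ on virtual outcomes generated as follows. When $\pi$ requests element $i$, let $\nu$ be the law of $\omega'_i$ given $\mathcal E$, $M$, and the earlier virtual outcomes. If $i\notin M$, draw the virtual outcome from $\nu$. If $i\in M$, let $\mu$ be the law of $\omega_i$ given $F$ and the true outcomes observed so far. Probe $i$, and draw the virtual outcome from a maximal coupling of $\mu$ and $\nu$, conditioned on the true outcome. Stop if the true outcomes become inconsistent with $F$. The cost bound holds because the virtual history is always consistent with a record in $\mathcal E$.

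Let $\omega\sim P(\cdot\mid F)$. Given the entire past, each virtual outcome has law $\nu$. We can thus complete the virtual history to a record $R$ distributed as a random record conditioned on $\mathcal E$. Consider a real probe $t$. Given the past and its virtual outcome $o_t$, the true outcome differs from $o_t$ with probability $m_t=(1-\mu(o_t)/\nu(o_t))_+$. This event is conditionally independent of the rest of $R$, whose law depends only on $M$ and the virtual history. By Cauchy--Schwarz, the expected unobserved weight of $\sigma(R)$ is
\[
\E\sum_t u(o_t)\one[o_t\in\sigma(R)]\,m_t\le\Bigl(\kappa\,\E\sum_tm_t^2\Bigr)^{1/2}.
\]
Given the past, the triangle inequality and (K2) bound the expectation of $m_t^2$ by
\[
4\sum_o\bigl(\sqrt{\nu(o)}-\sqrt{\mu(o)}\bigr)^2\le8\KL(\nu\|P_i)+8\KL(\mu\|P_i).
\]
By (K1) and (K3), the terms $\KL(\mu\|P_i)$ have expected sum at most $D$. Applying (K3) given $M$ and then averaging over $M$ shows that the terms $\KL(\nu\|P_i)$ have expected sum at most $\ln(1/\beta)$. Markov's inequality finishes the proof.
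\end{proof}

The second lemma allows large weights, provided that no outcome is a predictable member of $\sigma$. Its success probability is small, but has exponent $D/2$ rather than $D$. This saving is what makes the expected cost of certification finite.

\begin{lemma}\label{lem:restart}
Suppose that $u(o)\Pr[o\in\sigma\mid O]\le\gamma$ for all $o$ and $O$, and that $\gamma D\le\beta$. Then, given $\omega\in F$, a noisy run succeeds with probability at least $\beta^2e^{-D/2}/16$.
\end{lemma}
\begin{proof}
Number the elements. Given a history $\omega_{<i}$ consistent with $F$, define for each outcome $o$ of $i$
\[
r_i(o)=\frac{P(F\mid\omega_{<i},o)}{P(F\mid\omega_{<i})}.
\]
Then $\sum_op(o)r_i(o)=1$, and $\prod_ir_i(\omega_i)=1/P(F)$ for $\omega\in F$. Call $o$ \emph{blocked} if $r_i(o)<1/4$.

Consider the following experiment. For each $i$ in turn, draw $\omega'_i\sim P_i$ and independently put $i$ in $M$ with probability $\eps$. If $i\in M$ and $\omega'_i$ is not blocked, put $i$ in $M'$ and set $\omega_i=\omega'_i$. Otherwise draw $\omega_i$ afresh with probabilities $p(o)r_i(o)$. Then $R=(\omega',M)$ is a random record, and $\omega\in F$ always. Let $N$ count all $i$ for which $\omega'_i$ is blocked.

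Let $Q$ be the law of $(\omega',M',\omega)$, and let $Q_0$ be the law of the corresponding triple in a noisy run on $\omega\sim P$. The likelihood ratio of step $i$ is $1$ if $i\in M'$. Otherwise it is $r_i(\omega_i)$, with an extra factor $(1-\eps)^{-1}$ if $\omega'_i$ is blocked. So, on the support of $Q$,
\begin{equation}\label{eq:density}
\frac{Q}{Q_0}=\frac W{P(F)},\qquad\text{where }W=(1-\eps)^{-N}\prod_{i\in M'}r_i(\omega_i)^{-1}.
\end{equation}
We claim that
\begin{equation}\label{eq:moment}
\E_Q\bigl[W(1-\eps)^{-N}\bigr]\le P(F)^{-1/2}\le e^{D/2}.
\end{equation}
It suffices to show that each step multiplies $W(1-\eps)^{-N}\prod_ir_i(\omega_i)^{-1/2}$ by a factor of conditional expectation at most $1$. Let $z=\sqrt{r_i(o)}$ for $o\sim P_i$, let $h=\E(z-1)^2$, and let $q=\Pr[z<1/2]$. Since $\E z^2=1$, we have $\E z=1-h/2$. Also $q\le4h$. The conditional expectation of the factor is
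\[
\eps\,\E\bigl[z^{-3}\one[z\ge\tfrac12]\bigr]+\bigl((1-\eps)(1-q)+q(1-\eps)^{-2}\bigr)(1-h/2).
\]
For $z\ge1/2$,
\[
z^{-3}=1-3(z-1)+\frac{3z^2+2z+1}{z^3}(z-1)^2\le1-3(z-1)+22(z-1)^2.
\]
The right side is positive for $z<1/2$ as well, so the first term is at most $\eps(1+24h)$. As $(1-\eps)^{-2}-(1-\eps)\le4\eps$, the second term is at most $(1-\eps)(1-h/2)+16\eps h$. Their sum is at most $1+h(40\eps-(1-\eps)/2)\le1$. This proves \eqref{eq:moment}.

By \eqref{eq:density} and (K1), $\E_Q\ln W\ge0$. Jensen's inequality applied to \eqref{eq:moment} then gives $\eps\,\E N\le D/2$. Let $O^*$ be the set of blocked outcomes in $O$, so that $\E|O^*|=\eps\,\E N\le D/2$. The experiment generates $\omega$ and $O^*$ from $O$ and independent coins. Hence $O^*$ and $\sigma(R)$ are independent given $O$, and
\[
\E\,u(\sigma(R)\cap O^*)\le\gamma\,\E|O^*|\le\beta/2.
\]
By Markov's inequality and \eqref{eq:moment}, with probability at least $\beta-\beta/2-\beta/4=\beta/4$ we have
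\[
R\in\mathcal E,\qquad u(\sigma(R)\cap O^*)\le1,\qquad W\le4e^{D/2}/\beta.
\]
In this event the noisy run described by $(\omega',M',\omega)$ observes $\sigma(R)\setminus O^*$ and succeeds. By \eqref{eq:density}, the $Q_0$-probability that $\omega\in F$ and the run succeeds is at least $P(F)\beta^2e^{-D/2}/16$.
\end{proof}

\paragraph{Amplification.}
Suppose that for every $F$ with $P(F)\ge e^{-D}$, some policy of cost at most $1$ succeeds with probability at least $s$ given $F$. We may fix its coins. Repeatedly take $F$ to be the set of realizations on which all earlier policies fail. While $P(F)\ge e^{-D}$, each repetition shrinks $P(F)$ by a factor of $1-s$. This gives a policy of cost at most $\lceil D/s\rceil$ that fails with probability at most $e^{-D}$.

\subsection{Efficient Certification}

We return to the claims of Section~\ref{sec:claims}. Suppose that $G=A\cap\Gamma_{<j}$ for some proper claim $(A,\ell)$, and let $\ell_j(G)$ be the largest level of such a claim. Choose a rich set witnessing this level, and let $\mathcal E_j(G)$ consist of its members with $j$-prefix $G$. All of them have $G\subseteq O$, and $\Pr[G\subseteq O]\le p(G)$. Therefore
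\begin{equation}\label{eq:rich}
\Pr[R\in\mathcal E_j(G)\mid G\subseteq O]\ge\beta_j.
\end{equation}

\begin{lemma}\label{lem:certify}
There is an absolute constant $D_0$ such that, for every integer $D\ge D_0$, some policy of cost at most $e^{0.6D}$ certifies with probability at least $1-e^{-0.9D}$.
\end{lemma}
\begin{proof}
Choose $j$, with the residue modulo $3$ of our class, so that $d_{j-3}^3\le D<d_j^3$. Write
\[
b=d_{j-3},\qquad m=d_{j-2}^{10}=e^{10b},\qquad d=d_j=\exp(\exp(\exp b)).
\]
We have $j\to\infty$ as $D\to\infty$, and all estimates below are uniform over instances. For large $D$, we have $\xi_j\ge1/b$ and $e^m\le d$, and the sequences $d_h^5\xi_h$ and $d_h\xi_h^2$ are increasing for $h\ge j$.

\emph{An upper bound on $L(\omega)$.} Every $o\in\Gamma_{<j}$ has scale at most $j-3$, so $\lambda(o)\ge w(o)>1/m$. Thus $\pi$ probes the element of $o$ with probability at least $1/m$, and all such elements together cost at most $m$. Probe all of them. Among the sets $G\subseteq\omega$ for which $\ell_j(G)$ is defined, choose one maximizing $\ell_j(G)$. We now know that $L(\omega)\le\ell_j(G)$. If there is no such set, then $L(\omega)=0$ and we have certified.

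\emph{Matching the bound.} For each fixed $G$, apply Section~\ref{sec:reproduce} to the elements outside $G$, with the outcomes of $G$ supplied to $\pi$ for free. This amounts to conditioning the true realization on $G\subseteq\omega$ and the record on $G\subseteq O$. Take
\[
\mathcal E=\mathcal E_j(G),\qquad\beta=\beta_j,\qquad\sigma(R)=\tau(R)\cap\Gamma_{\ge j},\qquad u(o)=X(o)/\xi_h\ \text{ for }o\in\Gamma_h.
\]
If a policy succeeds because of $R$, it misses value at most $\xi_h$ at each scale $h\ge j$. Then $G$ together with the observed part of $\sigma(R)$ is admissible for $R$. It forms a claim of level $\ell_j(G)$, so we have certified. If the policy for each $G$ fails with conditional probability at most $f$, the overall failure probability is at most $\sum_Gp(G)f\le H_jf$.

By \eqref{eq:mass}, $\sum_{o\in\Gamma_{<j}}p(o)\le m$, and hence $H_j\le e^m$. If our class is heavy, a $j$-prefix has at most $b$ outcomes, and so $H_j\le(1+m)^b\le e^{11b^2}$. We distinguish two cases.

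\emph{Case 1: the class is heavy, or $D\ge m^2$.} Since $D\ge b^3$, both $\ln H_j$ and $\ln(1/\beta)\le\ln(bH_j)$ are $o(D)$. By \eqref{eq:spread}, Lemma~\ref{lem:restart} applies with $\gamma=e^{50}bd^{-5}$, because
\[
\gamma D\le e^{50}bd^{-2}\le\frac1{bd}\le\beta.
\]
After amplification, the total cost is at most $m+\lceil16De^{D/2}/\beta^2\rceil=e^{(1/2+o(1))D}$. The failure probability is at most $H_je^{-D}=e^{-(1-o(1))D}$.

\emph{Case 2: the class is light and $D<m^2$.} Since $X(\sigma(R))\le1$,
\[
\sum_{o\in\sigma(R)}u(o)^2\le\max_{h\ge j}\frac1{d_h\xi_h^2}\le\frac{b^2}d.
\]
Apply Lemma~\ref{lem:steer} with $\kappa=b^2/d$ and with $2m^2$ in place of $D$. Its failure bound is at most $1/2$ for large $D$, because $\kappa(2m^2+m+\ln b)\to0$. After amplification, the total cost is at most $m+\lceil4m^2\rceil=e^{O(b)}=e^{o(D)}$. The failure probability is at most $e^{m-2m^2}\le e^{-D}$.
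\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the second alternative of Lemma~\ref{lem:reduce} holds. Use the mechanism of Section~\ref{sec:mechanism} with the claims of Section~\ref{sec:claims}. Proper claims exist by Lemma~\ref{lem:tight}, and $\ell_0(\emptyset)$ is the highest level of any claim. Consider the following three-step policy.

First, run the policy of Lemma~\ref{lem:steer} with $\mathcal E=\mathcal E_0(\emptyset)$, $\sigma=\tau$, $u=X/\eta$, and $D=0$. Here we may take $\beta=\eta$ by \eqref{eq:rich}, and $\kappa=\theta/\eta^2$. A successful run misses total value at most $\eta$, so it observes a claim of the highest level and certifies. This step costs at most $1.1\eps$, since the records in $\mathcal E$ are cheap. It fails with probability at most $f=\sqrt{8\theta\ln(1/\eta)}/\eta$.

Second, if the first step fails, run the policies of Lemma~\ref{lem:certify} for $D=D_0,D_0+1,\dots$ until one certifies. This terminates because there are finitely many realizations. Its expected cost is at most
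\[
fe^{0.6D_0}+\sum_{D>D_0}e^{0.6D}\min\{f,e^{-0.9(D-1)}\}.
\]
By dominated convergence, this tends to $0$ as $\theta\to0$. Fix an absolute constant $\theta\le10^{-10}$ for which it is at most $0.1\eps$.

Third, make one noisy run, at expected cost at most $\eps$, and return the observed tight solution of greatest value to the principal.

The policy always certifies and has expected cost at most $2.2\eps$. Lemmas~\ref{lem:mechanism} and~\ref{lem:tight} give
\[
\del\ge0.024\eps-0.01\cdot2.2\eps=2\cdot10^{-5}\ge2\cdot10^{-6}\,\opt.
\]
The theorem follows with $\alpha=\theta/100$.
\end{proof}

\section{Free-Agent Impossibilities}

\subsection{Binary Lottery Impossibility}

We now show that the second solution in each lottery is necessary. In our instance, an efficient searcher collects many alternatives at each stage and chooses among them only at the end. The collected alternatives determine where to search next. A single proposal mentions too few of them to make the agent search in the right place.

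\begin{proposition}\label{prop:binary}
For every $\delta<1$ and $\alpha>0$, there is an instance with two outcomes per element on which no binary lottery mechanism is an $(\alpha,\delta)$-factor strategy.
\end{proposition}
\begin{proof}
Let $m$ be a large integer and $k=m^2$. For $j=m,m-1,\dots,1$, define
\[
W_j=m\prod_{h>j}T_h^m,\qquad T_j=\bigl\lceil4k^3mW_j^2/(1-\delta)\bigr\rceil,
\]
and let $W=\sum_jW_j$. Let $N$ be a large multiple of all the $T_j$. The notation $o(\cdot)$ refers to $N\to\infty$.

Elements are grouped into \emph{pools} of size $N$, arranged in stages $1,\dots,m$. Stage $1$ has one pool. A pool at stage $j<m$ has one child pool for every ordered tuple of $W_j$ of its distinct elements. The \emph{named elements} of a pool are the members of the tuples leading to it from stage $1$. Each pool at stage $j$ is divided evenly into $T_j$ colors. Each position in a stage-$j$ tuple has a label that lists $m$ colors for every later stage, and every possible label appears in $m$ positions.

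A feasible set is obtained by choosing a pool at stage $m$, at most $m$ of its elements, and at most $m$ of its named elements from each earlier stage. We require that the label of each chosen named element list the colors of all chosen elements of later stages. This family is downward closed, and its sets have size at most $k$.

Number the elements in order of stage and put $y_i=(2k)^i$. Every element costs $1/N$. An element $i$ at stage $j$ is \emph{active}, with values $(1,y_i)$, with probability $2W_j/N$. Otherwise its values are $(0,0)$.

First we bound the non-delegated utility. At stage $j$, probe the current pool, pick $W_j$ active elements, and move to the corresponding child if $j<m$. By a Chernoff bound, each stage fails with probability at most $e^{-m/4}$. If none fails, the labels allow us to select $m$ active elements per stage, working backward from stage $m$. Thus $\opt\ge m^2(1-me^{-m/4})-m\ge m^2/2$.

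Now fix a binary mechanism, and let $a(S)$ be the largest probability with which it accepts $S$. The agent obtains $v(\omega)=\max_{S\subseteq\omega}a(S)Y(S)$. Let $S(\omega)\subseteq\omega$ be their proposal, where we treat an invalid proposal as empty. The intervals $[y_i/k,2y_i)$ are disjoint. If $v(\omega)$ lies in the interval of $i$, let $\mathcal N(\omega)$ be the named elements of the pool of $i$. Otherwise let $\mathcal N(\omega)=\emptyset$. If $S(\omega)$ contains an active element and is accepted with probability at least $1/k$, this $i$ is its last active element.

Let $Z$ count the active elements of $\mathcal N(\omega)$. We claim that $\E Z\le3k$ for large $N$. Let $U$ be the largest number of active elements in any pool. There are at most $mN^W$ pools, and each has at least $t=\lceil\sqrt N\rceil$ active elements with probability at most $(2W)^t/t!$. Hence $\E U=o(N)$.

Count the pairs $(e,e')$ in a common pool such that $e\in\mathcal N(\omega)$ is active, $e'$ is inactive, and neither appears in $S(\omega)$. There are at least $(Z-k)N-W(U+k)$ of them. Exchanging the states of $e$ and $e'$ gives an equally likely realization $\tilde\omega$ that still contains $S(\omega)$. If $S(\tilde\omega)$ mentions neither element, then it is contained in $\omega$. In that case $v(\tilde\omega)=v(\omega)$, and so $e\in\mathcal N(\tilde\omega)$. A given $\tilde\omega$ therefore arises from at most $kN$ pairs with a member in $S(\tilde\omega)$, and from at most $WU(\tilde\omega)$ other pairs. Taking expectations gives $(\E Z-k)N\le kN+o(N)$, which proves the claim.

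Call a pool \emph{sparse} if at most $k^2$ of its named elements are active. Call one of its elements \emph{listed} if its color is listed by an active named element. Let $\mathcal C_j$ be the event that the agent finds two active listed elements in one sparse pool of stage $j$. Condition on all earlier stages, which determine these notions. A sparse pool has at most $k^2mN/T_j$ listed elements. Whenever the agent finds an active one, the probability that an unprobed listed element of that pool is also active is at most $2k^2mW_j/T_j$. If $C_j$ is the expected undiscounted cost spent at stage $j$, the agent finds $2W_jC_j$ active elements there in expectation. Therefore
\[
\Pr[\mathcal C_j]\le\frac{4k^2mW_j^2}{T_j}\,C_j\le\frac{(1-\delta)C_j}k.
\]

Suppose that the proposal is accepted with probability at least $1/k$, that $Z\le k^2$, and that no $\mathcal C_j$ occurs. Then all active elements of the proposal lie in sparse pools, and those after its first active stage are listed. So it has at most $m$ active elements at that stage and at most one at each later stage, for a value of at most $2m$. The three excluded events contribute at most $1$, $3$, and $(1-\delta)\sum_jC_j$ to the expected accepted value, respectively. Hence $\del\le2m+4$, which is less than $\alpha\opt$ for large $m$.
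\end{proof}

\subsection{Impossibility for Small Discounts}

Finally, we show that the discount in Theorem~\ref{thm:main} cannot be made arbitrarily small. In the next instance, half of each element's expected value comes from a rare outcome that the agent values enormously. If the principal rejects this outcome, probing the element loses money. If the principal accepts it, the agent looks for it wherever it would be accepted.

\begin{proposition}\label{prop:half}
For every $0\le\delta<1/2$ and $\alpha>0$, there is an instance on which no lottery mechanism is an $(\alpha,\delta)$-factor strategy.
\end{proposition}
\begin{proof}
Let $g=1/2-\delta$, let $k$ be large, and put $p=1/k$. The elements are the non-root nodes of a complete $k$-ary tree of depth $k$. A set is feasible if it lies on one root-to-leaf path. In a background realization $\omega$, each element is \emph{active}, with values $(1,1)$, with probability $p$, and otherwise has values $(0,0)$. Independently, with a small probability $\zeta$, its outcome is replaced by a \emph{jackpot} with values $(p/\zeta,\Lambda)$. Here $\Lambda>2Kk/g$, where $K$ is the number of solutions. Every element costs $(2-g)p$, so its discounted cost is at least $(1+g)p$.

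Without delegation, the principal can descend the tree as follows. Probe the children of the current node until one has nonzero value, keep it, and move to it. If there is none, move to any child. Each probe has expected profit $(g-\zeta)p$. For small $\zeta$, each depth receives at least $k/2$ probes in expectation, and so $\opt\ge gk/4$.

Fix a mechanism. Call a solution \emph{favored} if some lottery gives it probability at least $g/(2K)$. Call element $i$ \emph{covered} in $\omega$ if its jackpot, together with some outcomes of other elements in $\omega$, forms a favored solution. This event does not depend on $\omega_i$. On the realization $\omega$, the agent probes every covered element $i$. Otherwise they would act identically when $i$ alone is a jackpot, and would receive at most $k$ although more was available.

Let $A$ count the active elements probed on $\omega$. Let $Z_h$ count the covered active elements at depth $h$, and put $Z=\sum_hZ_h\le A$. Let $s$ be the largest number of covered active elements on one path. The value accepted on $\omega$ is at most $A-Z+s$. A lone uncovered jackpot is accepted with probability at most $g/2$, and only if its element is probed on $\omega$. Realizations with several jackpots contribute $o(1)$ as $\zeta\to0$. Jackpots therefore contribute at most $\E Z+(g/2)\E A+o(1)$, and the discounted cost is at least $(1+g)\E A-o(1)$. Uniformly over mechanisms,
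\begin{equation}\label{eq:profit}
\del\le\E s-(g/2)\E A+o(1).
\end{equation}

It remains to bound $\E s$. Fix a depth $h$ and reveal all deeper outcomes of $\omega$ for free. Whether an element at depth $h$ is covered then depends only on its ancestors. So we can determine $\phi=\sqrt{Z_h}$ by running the agent's search and then probing the ancestors of the active elements found at depth $h$. This takes at most $\E A/p+k\,\E A=2\E A/p$ probes in expectation.

Let $\Delta$ be the sum of $\one[i\text{ active}]-p$ over the elements $i$ of depth less than $h$ that this procedure probes. Its terms are martingale differences, so $\E\Delta^2\le2\E A$. Write $\omega^{-i}$ for $\omega$ with $i$ made inactive. In the sums below, $i$ ranges over elements of depth less than $h$. Unprobed elements keep their prior law given the observations, which determine $\phi$. Hence
\begin{equation}\label{eq:influence}
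\E\sum_{i\text{ active}}\bigl(\phi(\omega)-\phi(\omega^{-i})\bigr)
=\frac{\sum_i\E[\phi\cdot(\one[i\text{ active}]-p)]}{1-p}
=\frac{\E[\phi\Delta]}{1-p}\le3\sqrt{\E Z_h\cdot\E A}.
\end{equation}
Let $Z_{h,i}$ count the covered active elements at depth $h$ below $i$, and put $t_h=\sum_{i\text{ active}}Z_{h,i}$. At depth $h$, changing $i$ affects only its descendants. With $0/0=0$, it follows that
\[
\phi(\omega)-\phi(\omega^{-i})\ge\frac{Z_{h,i}(\omega)}{2\sqrt{Z_h(\omega)}}-Z_{h,i}(\omega^{-i}).
\]
Each element has at most $k-1$ non-root ancestors, so
\[
\E\sum_{i\text{ active}}Z_{h,i}(\omega^{-i})=\frac p{1-p}\,\E\sum_{i\text{ inactive}}Z_{h,i}(\omega)\le\E Z_h.
\]
Combining these bounds with \eqref{eq:influence} gives $\E[t_h/\sqrt{Z_h}]\le8\sqrt{\E Z_h\cdot\E A}$. By Cauchy--Schwarz, $\E\sum_ht_h/\sqrt{Z_h}\le8\sqrt k\,\E A$.

Consider the covered active elements on a path. At most $k^{3/4}+1$ of them have fewer than $k^{3/4}$ active ancestors. At most $A/k^{1/6}$ lie at depths with $Z_h>k^{1/6}$. Each of the others lies at its own depth with $t_h/\sqrt{Z_h}\ge k^{2/3}$. Thus
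\[
\E s\le k^{3/4}+1+9k^{-1/6}\,\E A.
\]
For large $k$ and then small $\zeta$, inequality \eqref{eq:profit} gives $\del\le k^{3/4}+2<\alpha\opt$.
\end{proof}

\section{Open Questions}

Our results leave several questions about delegation under general constraints.
\begin{itemize}
\item The infimum of the discount factors that allow a universal constant gap lies between $1/2$ and $0.99$. What is it?
\item Can Theorem~\ref{thm:main} be proved with a moderate value of $\alpha$? Can the mechanism be implemented efficiently, given access to a good non-delegated policy?
\item Is a constant gap possible when the principal does not know the distribution of the agent's values?
\item In the shared-cost model of \cite{BDP}, the principal may choose to pay all costs, so Theorem~\ref{thm:main} applies there with the same discount. Can cost sharing remove the need for a discount under every downward-closed constraint?
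\end{itemize}

\end{document}
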